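\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\BX}{\mathbf{X}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\scrK}{\mathscr{K}}
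\newcommand{\SR}{\mathscr{S}_{\mathcal R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}

\begin{document}

\title[Multivariate Ruin without Convexity]
{Multivariate Heavy Tailed Ruin Probabilities for Arbitrary Ruin Cones and Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{heavy tails, subexponential distribution, multivariate, simultaneous ruin, several large jumps, hidden regular variation}

\begin{abstract}
We find the exact asymptotic behaviour of the infinite horizon ruin probability for $d$ heavy tailed lines of business when the ruin set is an arbitrary open decreasing cone. Without convexity the single large jump approximation fails, and we replace it by a sum of explicit integrals over $k$ large claims. Our assumptions involve only the marginal distributions, which may be of Pareto, lognormal or Weibull type. For every dependence structure the formula holds as the initial capital grows outside a set of density zero. The exceptional set cannot be removed in general. It is empty when the joint tails vary dominatedly, and for a new class of distributions that includes the multivariate lognormal laws. In the standard models only the terms with $k\le d$ contribute.
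\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A distribution on $[0,\infty)$ is subexponential, in the sense of \citet{chistyakov}, if two independent random variables with this distribution satisfy
$$
P(X_1+X_2>x)\sim 2P(X_1>x)\quad\text{as } x\to\infty.
$$
Much of the importance of this notion comes from ruin theory. A company with one line of business and heavy tailed claims is ruined by a single large claim, and its ruin probability is asymptotically proportional to the integrated tail of the claim size; see \citet{EV}.

\citet{SS} extended this picture to $d$ lines of business. They introduced a class $\SR$ of multivariate subexponential distributions and proved a single large claim formula for the ruin probability. Their theory requires the solvency region to be convex. This covers the failure of at least one line, or of the pooled account. It excludes the events that describe a collapse of the whole company: all lines are in deficit at the same time, or at least two of them are, or one line in each subsidiary is. For such events the formula can be wrong by an unbounded factor, because several claims may share the work. The answer is then governed by parts of the claim distribution that are negligible compared with the marginal tails, and over which the marginal distributions give no control.

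In this paper we treat all ruin cones, convex or not. Let $F$ be the law of a claim vector, $-\bc$ the mean change of the claim surplus per claim, and $uA$ the set of claim surpluses that ruin a company with initial capital $u$. We prove that the ruin probability satisfies
\begin{equation}\label{e:intro}
\psi(u)\sim\sum_{k\ge1}\int_0^\infty\frac{t^{k-1}}{(k-1)!}\,
F_{\delta(u+t)}^{*k}(uA+t\bc)\,dt ,
\end{equation}
where $F_h$ is the restriction of $F$ to the vectors of norm greater than $h$, and $\delta$ is small. The term $k=1$ is the formula of \citet{SS}.

Our main result (Theorem \ref{t:main} and Corollary \ref{c:zero}) makes no assumption on the dependence between the lines. It imposes only growth conditions on the logarithms of the marginal tails. These hold for regularly varying tails with any indices above 1, for lognormal tails with any parameters, and for Weibull tails with any common shape parameter below 1. With $\delta$ decreasing slowly to zero, \eqref{e:intro} then holds as $u\to\infty$ outside a set of density zero. An exceptional set is unavoidable, even for multivariate regularly varying claims. We show, however, that there is none for multivariate lognormal claims, for Gaussian copula and factor models with the usual marginals, or when the joint tails vary regularly, with whatever indices. We also show that the sum in \eqref{e:intro} can be stopped at $k=d$, and in general no earlier. For marginals of Pareto or lognormal type this again holds for every copula, outside a set of logarithmic density zero. For Weibull type marginals it holds when the logarithm of the joint tail varies regularly.

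The dependence can be left free for the following reason. The right hand side of \eqref{e:intro} is monotone in $u$, and it is bounded from below by a product of marginal tails. A function with these two properties must be regular at most points, and we show that regularity of this one function at $u$ is all that is needed for \eqref{e:intro} at $u$.

Section \ref{sec:1dim} contains the one-dimensional tools. In Section \ref{sec:previous} we describe the model and discuss earlier work. Section \ref{sec:class} introduces a class of multivariate distributions for which no exceptional set will be needed, and compares it with $\SR$. The ruin asymptotics are proved in Section \ref{sec:ruin}. In Section \ref{sec:number} we bound the number of large claims and work out the case of power tails.

\section{Preliminaries on one-dimensional tails}
\label{sec:1dim}

Let $V$ be an unbounded nonnegative random variable with tail $\bar G(x)=P(V>x)$ and hazard function $Q=-\log\bar G$. We will use two conditions: for some $\eta>0$, $\beta\in(0,1)$, $C_0\ge1$ and $x_0\ge2$,
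\begin{gather}
EV^{1+\eta}<\infty, \label{e:mom}\\
Q(\lambda x)\le C_0\lambda^\beta Q(x),\qquad \lambda\ge1,\ x\ge x_0. \label{e:growth}
\end{gather}
Condition \eqref{e:growth} holds whenever $Q$ is of the same order as a regularly varying function of index smaller than 1, and it implies that $Q(x)/x\to0$. The two conditions do not force $V$ to be long-tailed: they hold if $P(V=2^n)=3\cdot4^{-n}$, $n\ge1$.

Put $\rho=\eta/(1+\eta)$. After increasing $x_0$ we have $\bar G(x)\le x^{-1-\eta}$ for $x\ge x_0$, and so
\begin{equation}\label{e:rho}
Q(x)\ge\log x,\qquad x\bar G(x)\le e^{-\rho Q(x)},\qquad x\ge x_0 .
\end{equation}

The first lemma is a truncation estimate of a classical type; compare \citet{nagaev}. We write $\ind$ for an indicator.

\begin{lemma}\label{l:walk}
Assume \eqref{e:mom} and \eqref{e:growth}, and let $\kappa=\rho/(4C_0^2)$. Let $(V_j,\xi_j,\zeta_j)$ be i.i.d. copies of $(V,\xi,\zeta)$, where $0\le\xi\le V$, and $\zeta$ is integrable, bounded from below and independent of $(V,\xi)$. If $E\xi<E\zeta$, then for all large $h$ and all $z\ge0$,
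$$
P\Bigl(\sup_{n\ge1}\sum_{j=1}^n\bigl(\xi_j\ind(V_j\le h)-\zeta_j\bigr)>z\Bigr)\le e^{-\kappa zQ(h)/h}.
$$
\end{lemma}

\begin{proof}
If $x_0\le 2^m<V\le2^{m+1}$, then $\kappa C_0Q(V)\le\rho Q(2^m)/2$. By \eqref{e:rho}, this event contributes at most $2e^{-\rho Q(2^m)/2}\le2^{1-m\rho/2}$ to $E[Ve^{\kappa C_0Q(V)}]$. Hence $(1+V)e^{\kappa C_0Q(V)}$ is integrable.

Let $\theta=\kappa Q(h)/h$, which tends to 0 as $h\to\infty$, and let $\Delta=\xi\ind(V\le h)-\zeta$. By \eqref{e:growth}, $\theta x\le\kappa C_0Q(x)$ for $x_0\le x\le h$. Therefore, for large $h$,
$$
\theta^{-1}|e^{\theta\Delta}-1|\le|\Delta|e^{\theta\Delta_+}\le 2(V+|\zeta|)e^{\kappa C_0Q(V)} .
$$
By dominated convergence, $\theta^{-1}(Ee^{\theta\Delta}-1)\to E\xi-E\zeta<0$. Thus $Ee^{\theta\Delta}\le1$ for large $h$, and the maximal inequality for nonnegative supermartingales gives the claim.
\end{proof}

The upper density of a set $\calE\subset(0,\infty)$ is $\limsup_{x\to\infty}|\calE\cap(0,x]|/x$, where $|\cdot|$ is the Lebesgue (outer) measure. The set has logarithmic density zero if $\int_{\calE\cap[1,x]}du/u=o(\log x)$. The next lemma is in the spirit of Borel's growth lemma in the theory of entire functions.

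\begin{lemma}\label{l:max}
Assume \eqref{e:growth}. Let $g$ be nondecreasing and satisfy $0\le g\le C_1Q$ on a half-line. For $a>0$ and $N\ge2$ let $\calE(a,N)$ be the set of those large $u$ for which
$$
|g(v)-g(u)|>a\,|v-u|\,Q(u)/u\quad\text{for some } v\in[u/N,Nu].
$$
\begin{enumerate}
\item[(a)] The upper density of $\calE(a,2)$ is at most $24C_0C_1/a$.
\item[(b)] If $Q$ is slowly varying, every $\calE(a,N)$ has logarithmic density zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Hardy--Littlewood maximal inequality: for a finite measure $\mu$ on $\bbr$, the union of the intervals $J$ with $\mu(J)>\ell|J|>0$ has measure at most $2\mu(\bbr)/\ell$. Take for $\mu$ the Stieltjes measure of $g$ restricted to $[U/N,2NU]$, and $\ell=aQ(U)/(2U)$. For large $U$ this gives
\begin{equation}\label{e:HL}
\frac{|\calE(a,N)\cap[U,2U]|}{U}\le\frac4a\cdot\frac{g(3NU)-g(U/(2N))}{Q(U)} .
\end{equation}
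Since $g(6U)\le6C_0C_1Q(U)$, part (a) follows by taking $U=x/2,x/4,\ldots$

For (b), choose $l$ with $2^l\ge3N$, and let $r_j=g(2^j)/Q(2^j)$, a bounded sequence. By slow variation, the right hand side of \eqref{e:HL} with $U=2^j$ is at most $(4/a)(r_{j+l}-r_{j-l})+o(1)$. The Ces\`aro means of these numbers tend to zero.
\end{proof}

\section{Existing results on multivariate ruin}
\label{sec:previous}

We use the renewal model of \citet{SS}. The claims $\BX^{(1)},\BX^{(2)},\ldots$ are i.i.d. copies of a vector $\BX=(X_1,\ldots,X_d)$ with law $F$ on $[0,\infty)^d$. The times $Y_1,Y_2,\ldots$ between claims are i.i.d., positive and independent of the claims. Both have finite means. Premia arrive at the rates $\bp\in(0,\infty)^d$. The claim surplus after $n$ claims is
$$
\BS_n=\sum_{j=1}^n\bigl(\BX^{(j)}-Y_j\bp\bigr),
$$
and we assume that $\bc=-E\BS_1\in(0,\infty)^d$.

Line $i$ starts with capital $ub_i$, $b_i>0$. By changing the monetary unit of each line we may, and do, assume that the vector of initial capitals is $u\one$, where $\one=(1,\ldots,1)$. We write $\one_B$ for the indicator vector of $B\subset\{1,\ldots,d\}$, and
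$$
|\bx|=\max_i|x_i|,\qquad c_*=\min(1,c_1,\ldots,c_d).
$$
Inequalities between vectors are coordinatewise. Ruin occurs when the reserve enters a set $L$.

\begin{assumption}\label{a:L}
The set $L\subset\bbr^d$ is open and decreasing, $\mathbf 0\in\partial L$, and $uL=L$ for all $u>0$.
\end{assumption}

This is Assumption 5.1 of \citet{SS} without the convexity of $L^c$. The basic new example is $L=(-\infty,0)^d$, which describes simultaneous ruin. With $A=\one-L$ the ruin probability is
$$
\psi(u)=P(\BS_n\in uA\ \text{for some } n\ge1).
$$
As in the theory of risk measures (\citealp{ADEH}), we encode $L$ by the capital needed to withstand a loss $\bx$,
$$
\varphi(\bx)=\sup\{v\in\bbr:\ v\one-\bx\in L\}.
$$

\begin{lemma}\label{l:phi}
\begin{enumerate}
\item[(a)] The function $\varphi$ is nondecreasing and positively homogeneous. It satisfies $\varphi(\bx+v\one)=\varphi(\bx)+v$ and $\min_ix_i\le\varphi(\bx)\le\max_ix_i$, and $uA=\{\varphi>u\}$ for $u>0$.
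\item[(b)] If $\bx\ge\mathbf0$ and $\varphi(\bx)>v\ge0$, then $\varphi(\one_B)>0$ for $B=\{i:x_i>v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $L$ contains $(-\infty,0)^d$ and does not meet $[0,\infty)^d$. Hence $\{v:v\one-\bx\in L\}$ is an open half-line whose right endpoint lies between $\min_ix_i$ and $\max_ix_i$, and (a) follows. In (b) we have $\bx\le v\one+|\bx|\one_B$, so that $\varphi(\bx)\le v+|\bx|\varphi(\one_B)$.
\end{proof}

Theorem 5.2 of \citet{SS} concerns the function
\begin{equation}\label{e:H1}
H_1(u)=\int_0^\infty F(uA+t\bc)\,dt .
\end{equation}
It states that $\psi(u)\sim H_1(u)$ if $L^c$ is convex and $H_1$ is proportional to a subexponential tail. Convexity makes $\varphi$ subadditive, which reduces the upper bound to one dimension. The same device underlies later work on this class, such as \citet{KP}. Without it the theorem is false.

\begin{example}\label{ex:split}
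Let $P(Z>x)=\exp(-x^\tau)$ with $\log2/\log3<\tau<1$. Let $\BX$ equal $(Z,Z/2)$ or $(Z/2,Z)$ according to an independent fair coin, let $c_1=c_2$, and let $L=(-\infty,0)^2$. Then $H_1(u)=\int_0^\infty P(Z>2u+2c_1t)\,dt$ is proportional to a subexponential tail, and $-\log H_1(u)\sim(2u)^\tau$. Two claims of different types, each with $Z$ slightly above $2u/3$, also cause ruin. Since $2(2/3)^\tau<2^\tau$, we have $\psi(u)/H_1(u)\to\infty$. Neither of these two claims would ruin a line on its own.
\end{example}

Some sets with a nonconvex complement have been treated over the infinite horizon in situations where one claim still suffices. \citet{HLMS} allow general sets under multivariate regular variation, but for simultaneous ruin their limit is zero when the lines are asymptotically independent. \citet{hagele} studies truncated cones that contain the directions of all large claims, and \citet{FKPR} study two companies that share each claim proportionally. There are also results for bivariate models with a prescribed dependence structure, for instance \citet{YY}.

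Events that need several large jumps appear in the two-server queue of \citet{FK06}, and in the sample path large deviations of \citet{RBZ} and \citet{BLWZ}, which assume regular or hidden regular variation. Two recent papers are closest to ours. \citet{DF26}, building on \citet{DF23}, obtain exact ruin asymptotics for general cones over a fixed finite horizon, under regular variation on a nested sequence of subcones. On that horizon the premia do not enter the answer. \citet{GPT} obtain logarithmic asymptotics for sums of Weibull type vectors, with a rate function that is a minimum over at most $d$ jumps. We know of no earlier exact infinite horizon asymptotics for general ruin cones outside the one-jump regime.

\section{Radially Regular Distributions}
\label{sec:class}

The following condition limits the cost of making a random vector larger by a factor close to 1.

\begin{definition}\label{d:K}
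Let $\gamma>0$. A random vector $\BX$ in $[0,\infty)^d$, or its law, belongs to $\scrK(\gamma)$ if there are $\lambda_0>1$ and a random variable $s\ge0$, defined jointly with $\BX$, such that $Ee^{s/\gamma}<\infty$ and
\begin{equation}\label{e:K}
Ef(\BX/\lambda)\ge E\bigl[\lambda^{-s}f(\BX)\bigr],\qquad 1\le\lambda\le\lambda_0,
\end{equation}
for all Borel $f\ge0$. We put $\scrK(0)=\bigcap_{\gamma>0}\scrK(\gamma)$ and $\scrK=\bigcup_{\gamma>0}\scrK(\gamma)$, and call the members of $\scrK$ radially regular.
\end{definition}

\begin{proposition}\label{p:closure}
Let $\BX,\BX'\in\scrK(\gamma)$ be independent. Then $(\BX,\BX')\in\scrK(\gamma)$. If $\Theta$ is independent of $\BX$, and $T$ is a measurable map into $[0,\infty)^k$ that is positively homogeneous in its first argument, then $T(\BX,\Theta)\in\scrK(\gamma)$. In particular, $\scrK(\gamma)$ is closed under convolutions, finite mixtures and multiplication by independent nonnegative matrices.
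\end{proposition}

\begin{proof}
Take $(\BX,s)$, $(\BX',s')$ and $\Theta$ independent. Two applications of \eqref{e:K} show that $s+s'$ serves for $(\BX,\BX')$. Conditioning on $\Theta$ shows that $s$ serves for $T(\BX,\Theta)$.
\end{proof}

We will use \eqref{e:K} through the following lemma.

\begin{lemma}\label{l:jensen}
Let $h$ be a positive function on $(u_1,\infty)$, $u_1\ge0$. Suppose that for each $u>u_1$ there are a measure $m_u$ of total mass $h(u)$ and a function $\sigma\ge0$ such that
$$
\int e^{\sigma/\gamma}\,dm_u\le M,\qquad h(\lambda u)\ge\int\lambda^{-\sigma}\,dm_u\quad\text{for }1\le\lambda\le\lambda_0 .
$$
Then $R=\log(M/h)$ satisfies $R(\lambda u)\le\lambda^\gamma R(u)$ for all $\lambda\ge1$ and $u>u_1$.
\end{lemma}

\begin{proof}
Note that $R\ge0$. Since $\lambda^{-\sigma}=(e^{\sigma/\gamma})^{-\gamma\log\lambda}$, Jensen's inequality gives $h(\lambda u)\ge h(u)(M/h(u))^{-\gamma\log\lambda}$ for $\lambda\le\lambda_0$. Hence $R(\lambda u)\le(1+\gamma\log\lambda)R(u)\le\lambda^\gamma R(u)$. Iteration covers all $\lambda\ge1$.
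\end{proof}

Recall that $F\in\SR$ if $u\mapsto F(uA)$ is a subexponential tail for every nonempty open increasing set $A$ with convex complement and $\mathbf0\notin\overline A$.

\begin{proposition}\label{p:sub}
Let $\BX\in\scrK(\gamma)$ with $\gamma<1$, and let $\chi\ge0$ be Borel and positively homogeneous, with $P(\chi(\BX)>0)>0$. Then $V=\chi(\BX)$ is subexponential and satisfies \eqref{e:growth}. If no coordinate of $\BX$ is a.s. zero, then $F\in\SR$.
\end{proposition}

\begin{proof}
We may take $\gamma>0$. By \eqref{e:K}, $\bar G(u)=P(V>u)$ is positive for all $u$. Apply Lemma \ref{l:jensen} with $m_u=P(\,\cdot\cap\{V>u\})$ and $M=Ee^{s/\gamma}$. It shows that the nondecreasing function $R=Q+\log M$ has $R(u)/u^\gamma$ nonincreasing. This gives \eqref{e:growth} and the continuity of $\bar G$ on $(0,\infty)$. For $0<y\le x/2$ it also gives
$$
R(x)-R(x-y)\le(y/x)R(x)\le(y/x)^{1-\gamma}R(y).
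$$
Thus $\bar G(x-y)/\bar G(x)$ tends to 1 as $x\to\infty$ and is bounded by $\exp(2^{\gamma-1}R(y))$. This bound is integrable with respect to the law of $V$ on $(0,\infty)$, because $2^{\gamma-1}<1$ and $\bar G$ is continuous there. Furthermore, $\bar G(x/2)^2/\bar G(x)\le Me^{-(2-2^\gamma)R(x/2)}\to0$. Hence
$$
\overline{G*G}(x)=2E\bigl[\bar G(x-V);V\le x/2\bigr]+\bar G(x/2)^2\sim2\bar G(x).
$$
For the last claim take $\chi(\bx)=\sup\{u>0:\bx\in uA\}$, with $\sup\emptyset=0$. As $A^c$ is convex, $A$ contains a point of some positive coordinate axis, and so $P(\chi(\BX)>0)>0$.
\end{proof}

\begin{example}\label{ex:K}
Suppose that $\log\BX$, taken coordinatewise, has a positive $C^1$ density $k$. A change of variables shows that \eqref{e:K} holds with
$$
s=\sup_{0\le r\le\log\lambda_0}\bigl(-\partial_r\log k(\log\BX+r\one)\bigr)_+ .
$$
For the Pareto density proportional to $(1+x_1+\cdots+x_d)^{-\alpha-d}$ we have $s\le\alpha$. For a nonsingular multivariate lognormal law, $s\le C(1+|\log\BX|)$. These laws are therefore in $\scrK(0)$, and hence in $\SR$. If $P(X>x)=\exp(-x^\tau)$, then $s\le\tau\lambda_0^\tau X^\tau$, so that $X\in\scrK(\gamma)$ for all $\gamma>\tau$. By Proposition \ref{p:closure}, factor models $\sum_jZ_j\boldsymbol\Theta_j$ are radially regular when the $Z_j$ are finitely many independent variables of these kinds, independent of the nonnegative vectors $\boldsymbol\Theta_j$. Example \ref{ex:split} is of this form.
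\end{example}

\begin{example}\label{ex:copula}
Let $\BX$ have a Gaussian copula with a nonsingular matrix $\Sigma$, and let $z_i(y)$ be the standard normal quantile of $P(X_i\le e^y)$. Then $\bz=(z_i(\log X_i))_i$ is Gaussian, and
$$
-\partial_r\log k(\by+r\one)\big|_{r=0}=\sum_i\bigl((\Sigma^{-1}\bz)_iz_i'-z_i''/z_i'\bigr).
$$
For lognormal marginals, and for the tails $(1+x)^{-\alpha_i}$, both $z_i'$ and $z_i''/z_i'$ are bounded; in the second case this follows from the bounds on Mills' ratio. Hence $s\le C(1+|\bz|)$ and $\BX\in\scrK(0)$. For Weibull marginals the same bounds give $z_i'=O(1+|z_i|)$ and $z_i''/z_i'=O(1+z_i^2)$. Hence $s\le C(1+|\bz|^2)$ and $\BX\in\scrK$.
\end{example}

\section{Ruin Probabilities}
\label{sec:ruin}

We return to the model of Section \ref{sec:previous}. From now on $\bar G$ and $Q$ are the tail and the hazard function of $V=|\BX|$.

\begin{assumption}\label{a:F}
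Each $X_i$ is unbounded, $|\BX|$ satisfies \eqref{e:mom} and \eqref{e:growth}, and
\begin{equation}\label{e:comp}
-\log P(X_i>x)\le C_0Q(x),\qquad x\ge x_0,\ i=1,\ldots,d.
\end{equation}
\end{assumption}

Since $\bar G(x)$ lies between $\max_iP(X_i>x)$ and $d$ times this maximum, the assumption concerns only the marginal distributions.

For $k\ge1$ let
$$
q_k(v,t,h)=P\Bigl(\varphi\bigl(\BX^{(1)}+\cdots+\BX^{(k)}-t\bc\bigr)>v,\ \min_{j\le k}|\BX^{(j)}|>h\Bigr).
$$
This is nonincreasing in each of $v$, $t$ and $h$. Fix $0<\delta\le c_*/2$, write $q_k(v,t)=q_k(v,t,\delta(v+t))$, and define
\begin{equation}\label{e:H}
H_k(u)=\int_0^\infty\frac{t^{k-1}}{(k-1)!}\,q_k(u,t)\,dt,\qquad H(u)=\sum_{k\ge1}H_k(u).
\end{equation}
These functions are nonincreasing, and $H$ is the right hand side of \eqref{e:intro}. If $\varphi(\bx-t\bc)>u$, then $|\bx|>u+c_*t$, so $H_1$ agrees with \eqref{e:H1}. We count the large claims by
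$$
\nu_u=\#\{j\ge1:\ |\BX^{(j)}|>\delta(u+j)\}.
$$

We can now state our main theorem.

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:L} and \ref{a:F} hold. There are $\delta_0>0$ and $C<\infty$, not depending on $L$, such that the following is true for each $\delta\in(0,\delta_0]$.
\begin{enumerate}
\item[(a)] There is a set $\calE_\delta$ of upper density at most $C\delta^{1-\beta}$ such that, as $u\to\infty$ outside $\calE_\delta$,
\begin{equation}\label{e:main}
\frac{\psi(u)}{H(u)}\to1,\qquad
\sum_{k\ge1}\Bigl|P(\nu_u=k\mid\text{ruin})-\frac{H_k(u)}{H(u)}\Bigr|\to0 .
\end{equation}
If $Q$ is slowly varying, then $\calE_\delta$ has logarithmic density zero.
\item[(b)] If $\BX\in\scrK$, or if $H(u/2)=O(H(u))$, then \eqref{e:main} holds with no exceptional set.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:zero}
Under Assumptions \ref{a:L} and \ref{a:F} there is a function $\delta(u)\downarrow0$ such that \eqref{e:intro}, with $\delta=\delta(u)$, holds as $u\to\infty$ outside a set of density zero.
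\end{corollary}

\begin{remark}
A one-dimensional precedent for a statement without tail regularity is the theorem of \citet{FK07}, that $\liminf\overline{G*G}(x)/\bar G(x)=2$ for every heavy tailed law on $[0,\infty)$.

Two limitations should be noted. Condition \eqref{e:comp} excludes, for instance, the simultaneous ruin of a Pareto line and a Weibull line. Conditions \eqref{e:mom} and \eqref{e:growth} exclude some borderline tails, such as $\exp(-x/\log^2x)$, which \citet{SS} allow in the convex case.
\end{remark}

We begin the proof with some bounds on $H$. Let
$$
w(u)=\sup_{t\ge0}t\,\bar G(\delta(u+t)),\qquad C_1=2dC_0^2+1 .
$$

\begin{lemma}\label{l:H}
\begin{enumerate}
\item[(a)] For large $u$, $H(u)\ge e^{-C_1Q(u)}$.
\item[(b)] For large $u$, $w(u)\le\delta^{-1}\exp(-\rho\delta^\beta Q(u)/C_0)$.
\item[(c)] As $u\to\infty$, $H(u)\to0$. There is an integer $N=N(\delta)>d$ such that
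$$
\sum_{k>N}8^kH_k(u/2)=o(H(u)).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u\ge1$, $t\le1$ and $X^{(i)}_i>u+|\bc|$ for $i=1,\ldots,d$, then the event in $q_d(u,t)$ occurs. For large $u$, therefore,
$$
d!\,H_d(u)\ge\prod_iP(X_i>2u)\ge e^{-2dC_0^2Q(u)} .
$$

(b) By \eqref{e:rho}, $w(u)\le\delta^{-1}e^{-\rho Q(\delta u)}$. Now use \eqref{e:growth}.

(c) Since $q_k(v,t)\le\bar G(\delta(v+t))^k$,
\begin{equation}\label{e:crude}
H_k(v)\le\frac{w(v)^{k-1}}{(k-1)!}\int_0^\infty\bar G(\delta(v+t))\,dt .
\end{equation}
The integral tends to 0 as $v\to\infty$. Hence $H(v)\to0$, and the sum in (c) is $o(w(u/2)^N)$. By (a), (b) and \eqref{e:growth}, it is enough to take $N\ge2C_0^2C_1/(\rho\delta^\beta)$.
\end{proof}

With $\kappa$ from Lemma \ref{l:walk}, put
$$
a_\delta=\frac{\kappa c_*}{32C_0}\,\delta^{\beta-1},
$$
which tends to infinity as $\delta\downarrow0$. We call an unbounded set $\calU\subset(0,\infty)$ \emph{regular} if, as $u\to\infty$ in $\calU$,
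\begin{equation}\label{e:R1}
H(u+y)\sim H(u)\quad\text{for each fixed } y\in\bbr,
\end{equation}
and if there is $C_2$ such that, for all large $u\in\calU$,
\begin{equation}\label{e:R2}
H(u-y)\le C_2H(u)\exp\bigl(a_\delta\,yQ(u)/u\bigr),\qquad 0\le y\le u/2 .
\end{equation}

\begin{proposition}\label{p:core}
If $a_\delta\ge C_1$ and $\calU$ is regular, then \eqref{e:main} holds as $u\to\infty$ in $\calU$.
\end{proposition}

\begin{proof}
All limits are taken along $\calU$. Fix $\vep\in(0,1/2)$, and let $N$ be as in Lemma \ref{l:H}. For a finite set $I$ of positive integers write $\BX_I=\sum_{j\in I}\BX^{(j)}$.

\medskip\noindent\emph{The lower bound.}
Let $I$ have $k$ elements, $1\le k\le N$, the largest being $m$. For $K>0$ consider the independent events
\begin{align*}
\Omega_I&=\bigl\{\varphi(\BX_I-(1+\vep)m\bc)>u+K,\ \ |\BX^{(j)}|>\delta(u+m)\text{ for all }j\in I\bigr\},\\
\Gamma_I&=\bigl\{\BS_m-\BX_I\ge-(1+\vep)m\bc-K\one,\ \ |\BX^{(j)}|\le\delta(u+j)\text{ for all }j\notin I\bigr\}.
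\end{align*}
By the strong law of large numbers, each coordinate of $\BS_n+(1+\vep)n\bc$ has a finite infimum over $n$. The laws of the vectors $\BX_I$ form a finite family, and $\sum_j\bar G(\delta(u+j))\to0$. We can thus choose $K$ so that $P(\Gamma_I)\ge1-\vep$ for all these $I$ and all large $u$.

On $\Omega_I\cap\Gamma_I$ we have $\varphi(\BS_m)>u$, and $I$ is exactly the set of indices counted by $\nu_u$. In particular these events are disjoint for different $I$, and
$$
P(\text{ruin},\,\nu_u=k)\ge(1-\vep)\sum_{m\ge k}\binom{m-1}{k-1}q_k\bigl(u+K,(1+\vep)m,\delta(u+m)\bigr).
$$
Let $K'=K+N(1+2|\bc|)$ and $t\in[m-k,m-k+1]$. The binomial coefficient is at least $t^{k-1}/(k-1)!$. Since $m\le t+N$, Lemma \ref{l:phi} shows that the probability next to it is at least $q_k(u+K',(1+\vep)t)$. Integrating over $t$ we obtain
$$
P(\text{ruin},\,\nu_u=k)\ge(1-\vep)(1+\vep)^{-N}H_k(u+K').
$$
By \eqref{e:R1}, $H_k(u)-H_k(u+K')\le H(u)-H(u+K')=o(H(u))$. As $\vep$ is arbitrary,
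\begin{equation}\label{e:lower}
P(\text{ruin},\,\nu_u=k)\ge H_k(u)-o(H(u)),\qquad k=1,\ldots,N.
\end{equation}
By Lemma \ref{l:H}(c), both statements in \eqref{e:main} will follow from \eqref{e:lower} once we show that $\limsup\psi(u)/H(u)\le1$.

\medskip\noindent\emph{The small claims.}
For $T=1,2,4,\ldots$ let $h_T=\delta(u+T)$. For $I\subset\{1,\ldots,T\}$ and $n\le T$ define
\begin{align*}
\BR^I_n&=\sum_{j\le n,\,j\notin I}\BX^{(j)}\ind(|\BX^{(j)}|\le h_T)-\sum_{j\le n}Y_j\bp,\\
W^I_T(\vep)&=\max_{T/2<n\le T}\ \max_{i\le d}\ \bigl(\BR_n^I+(1-\vep)n\bc\bigr)_i .
\end{align*}
We will also use the second definition with $1/2$ in place of $\vep$. These variables are independent of the claims indexed by $I$. They are largest when $I=\emptyset$, in which case we drop the superscript. Since $\BR_n\le\BS_n$,
\begin{equation}\label{e:W1}
P(W_T(\vep)>K)\le \omega_K:=P\Bigl(\sup_n\max_i\bigl(\BS_n+(1-\vep)n\bc\bigr)_i>K\Bigr),
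\end{equation}
and $\omega_K\to0$ as $K\to\infty$.

If $W_T(1/2)>y$, then some coordinate of some $\BR_n+\frac34n\bc$ exceeds $y+c_*T/8$. We apply Lemma \ref{l:walk} with $\xi=X_i$, $\zeta=Y_1p_i-\frac34c_i$ and $h=h_T$. For large $u$ and $0\le y\le u$ we have
$$
\frac{Q(h_T)}{h_T}\ge\frac{\delta^{\beta-1}Q(u+T)}{C_0(u+T)},\qquad
y+\frac{c_*T}8\ge\frac{c_*}8\,(u+T)\,\frac yu .
$$
Hence, for all large $u$ and all $T$,
\begin{equation}\label{e:W2}
P(W_T(1/2)>y)\le d\exp\bigl(-4a_\delta\,yQ(u+T)/u\bigr),\qquad0\le y\le u .
\end{equation}

\medskip\noindent\emph{The upper bound.}
Fix $K>0$ and let $u>2K$. Suppose that $\varphi(\BS_n)>u$. Choose $T$ with $T/2<n\le T$, and let $I=\{j\le n:|\BX^{(j)}|>h_T\}$. Then $\BS_n=\BX_I+\BR_n^I$, and at least one of the following holds:
\begin{enumerate}
\item[(i)] $W_T^I(\vep)\le K$;
\item[(ii)] $W_T(1/2)>u/2$;
\item[(iii)] $W_T^I(\vep)>K$ and $D_T^I:=\max(W_T^I(1/2),0)\le u/2$.
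\end{enumerate}
Let $\psi_1,\psi_2,\psi_3$ be the probabilities that ruin occurs in these three ways.

In case (i) we have $\varphi(\BX_I-(1-\vep)n\bc)>u-K$. Thus $I$ is nonempty, and the inequality remains true with $n$ replaced by $m=\max I$. Also $h_T\ge\delta(u+m)$. A union bound over $I$ gives
$$
\psi_1\le\sum_{k\ge1}\sum_{m\ge k}\binom{m-1}{k-1}q_k\bigl(u-K,(1-\vep)m,\delta(u+m)\bigr).
$$
For $t\in[m-1,m]$ the summand is at most $q_k(u-K,(1-\vep)t)\,t^{k-1}/(k-1)!$. By Lemma \ref{l:H}(c) and \eqref{e:R1},
\begin{equation}\label{e:psi1}
\psi_1\le\sum_{k\ge1}(1-\vep)^{-k}H_k(u-K)\le\bigl((1-\vep)^{-N}+o(1)\bigr)H(u).
\end{equation}

In case (ii) we use \eqref{e:W2}, \eqref{e:rho}, Lemma \ref{l:H}(a) and $a_\delta\ge C_1\ge1$. Since $T$ runs over the powers of 2,
\begin{equation}\label{e:psi2}
\psi_2\le d\sum_Te^{-2a_\delta Q(u+T)}\le d\,e^{-C_1Q(u)}\sum_T\frac1{u+T}=o(H(u)).
\end{equation}

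In case (iii) we have $\varphi(\BX_I-T\bc/4)>u-D_T^I\ge u/2$, so again $I$ is nonempty. Writing $\#I$ for its size, we obtain from a union bound and independence that
$$
\psi_3\le\sum_T\ \sum_{\emptyset\ne I\subset\{1,\ldots,T\}}
E\bigl[q_{\#I}(u-D_T^I,T/4,h_T);\ W_T^I(\vep)>K,\ D_T^I\le u/2\bigr].
$$
Let $\theta=a_\delta Q(u)/u$ and $\omega=(d\omega_K)^{1/2}$. By \eqref{e:W1}, $P(W_T^I(\vep)>K)\le\omega$. The geometric mean of \eqref{e:W1} and \eqref{e:W2} gives
$$
P\bigl(W_T^I(\vep)>K,\ D_T^I>y\bigr)\le\omega e^{-2\theta y},\qquad0\le y\le u/2 .
$$
Let $D$ be the minimum of $u/2$ and an exponential random variable of rate $2\theta$. Since $y\mapsto q_k(u-y,T/4,h_T)$ is nonnegative and nondecreasing, each expectation above is at most $\omega\,Eq_{\#I}(u-D,T/4,h_T)$. Note that the law of $D$ depends on neither $T$ nor $I$.

We have $\int_{T/8}^{T/4}t^{k-1}\,dt/(k-1)!\ge8^{-k}T^k/k!$. For $u/2\le v\le u$, monotonicity of $q_k$ therefore yields
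$$
\binom Tk q_k(v,T/4,h_T)\le8^k\int_{T/8}^{T/4}\frac{t^{k-1}}{(k-1)!}\,q_k(v,t)\,dt .
$$
The intervals $(T/8,T/4]$ are disjoint. Summing over $T$, and using Lemma \ref{l:H}(c), \eqref{e:R2} and $Ee^{\theta D}\le2$, we conclude that
\begin{equation}\label{e:psi3}
\psi_3\le\omega\sum_{k\ge1}8^kEH_k(u-D)\le\bigl(2\cdot8^NC_2\,\omega+o(1)\bigr)H(u).
\end{equation}

By \eqref{e:psi1}, \eqref{e:psi2} and \eqref{e:psi3},
$$
\limsup\frac{\psi(u)}{H(u)}\le(1-\vep)^{-N}+2\cdot8^NC_2(d\omega_K)^{1/2}.
$$
It remains to let $K\to\infty$ and then $\vep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\delta_0\le c_*/2$ with $a_{\delta_0}\ge C_1$, and let $g=-\log H$. By Lemma \ref{l:H}, $g$ satisfies the assumptions of Lemma \ref{l:max}.

(a) Take $\calE_\delta=\calE(a_\delta,2)$, and reduce $\delta_0$ so that its upper density is smaller than 1. Outside this set \eqref{e:R2} holds with $C_2=1$, and \eqref{e:R1} holds because $Q(u)/u\to0$. The claim follows from Proposition \ref{p:core} and Lemma \ref{l:max}.

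(b) Suppose first that $\BX\in\scrK(\gamma)$, and let $(\BX^{(j)},s_j)$ be i.i.d. copies of $(\BX,s)$. Give the pair $(k,t)$ the weight $t^{k-1}\,dt/(k-1)!$, multiply by the law of the first $k$ copies, and restrict the result to the event in $q_k(u,t)$. This defines a measure $m_u$ of total mass $H(u)$. Let $\sigma=s_1+\cdots+s_k$.

By homogeneity, the event in $q_k(\lambda u,\lambda t)$ is the event in $q_k(u,t)$ for the vectors $\BX^{(j)}/\lambda$. Hence, by \eqref{e:K}, for $1\le\lambda\le\lambda_0$,
$$
H(\lambda u)=\sum_{k\ge1}\lambda^k\int_0^\infty\frac{t^{k-1}}{(k-1)!}\,q_k(\lambda u,\lambda t)\,dt\ge\int\lambda^{-\sigma}\,dm_u .
$$
Let $\gamma_1=2\gamma/\rho$. By H\"older's inequality,
$$
r(x):=E\bigl[e^{s/\gamma_1};|\BX|>x\bigr]=O\bigl(\bar G(x)^{1-\rho/2}\bigr)=O(x^{-1-\eta/2}).
$$
Consequently, for large $u$,
$$
\int e^{\sigma/\gamma_1}\,dm_u\le\int_0^\infty r(\delta(u+t))\,e^{tr(\delta(u+t))}\,dt\le1 .
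$$
Lemma \ref{l:jensen} with $M=1$ now shows that
\begin{equation}\label{e:gscale}
g(\lambda u)\le\lambda^{\gamma_1}g(u)\quad\text{for all $\lambda\ge1$ and all large $u$.}
\end{equation}
It follows that $|g(v)-g(u)|\le\gamma_12^{\gamma_1+1}C_1|v-u|Q(u)/u$ for $v\in[u/2,2u]$. If we reduce $\delta_0$ so that $a_{\delta_0}\ge\gamma_12^{\gamma_1+1}C_1$, then $\calE_\delta$ is bounded.

Suppose next that $H(u/2)=O(H(u))$. Then \eqref{e:R2} holds with $\calU=(0,\infty)$, and it is enough to check \eqref{e:R1} for $y>0$. With $y'=y/c_*$ we have $q_k(u+y,t)\ge q_k(u,t+y')$. Keeping only the part of the integral with $t+y'\ge\sqrt u$, we obtain for $k\le N$ and large $u$
$$
H_k(u+y)\ge\Bigl(1-\frac{y'}{\sqrt u}\Bigr)^{N}\Bigl(H_k(u)-\frac{u^{k/2}}{k!}\,q_k(u,0)\Bigr).
$$
On the other hand, $q_k(u/2,t)\ge q_k(u,0)$ for $t\le u/(2+2|\bc|)$. Thus $u^kq_k(u,0)=O(H(u/2))=O(H(u))$, and the subtracted term is $o(H(u))$. Summation over $k\le N$ proves \eqref{e:R1}.
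\end{proof}

\begin{proof}[Proof of Corollary \ref{c:zero}]
Let $\delta_j=2^{-j}\delta_0$ and $\vep_j=2C\delta_j^{1-\beta}$. Choose $U_j\uparrow\infty$ with two properties. First, $|\calE_{\delta_j}\cap(0,x]|\le\vep_jx$ for $x\ge U_j$. Second, with $\delta=\delta_j$, we have $|\psi/H-1|\le1/j$ on $[U_j,\infty)\setminus\calE_{\delta_j}$. Put $\delta(u)=\delta_j$ on $[U_j,U_{j+1})$, and let $\calE$ be the union of the sets $\calE_{\delta_j}\cap[U_j,U_{j+1})$. For every $l$ we have $|\calE\cap(0,x]|\le U_l+x\sum_{j\ge l}\vep_j$, so $\calE$ has density zero.
\end{proof}

The exceptional set is not an artifact of the proof.

\begin{example}
Let $L=(-\infty,0)^2$ and $u_n=2^{2^n}$, $n\ge1$. Let $F$ put mass $u_n^{-7/2}$ at $u_n\one$ for each $n$, and let the remaining mass be spread as a pair of independent Pareto variables of index 3. The atoms are negligible in the marginal tails, so $F$ is multivariate regularly varying with index 3. We have $H_1(u_n)=O(u_n^{-5})$, and \eqref{e:crude} gives $\sum_{k\ge2}H_k(u_n)=O(u_n^{-4})$ for every fixed $\delta$. However,
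$$
\psi(u_n)\ge P\bigl(\BX^{(1)}=u_n\one\bigr)P\bigl(\BX^{(2)}>(Y_1+Y_2)\bp\bigr),
$$
which is a positive multiple of $u_n^{-7/2}$. Hence $\psi(u_n)/H(u_n)\to\infty$.
\end{example}

\section{The Number of Large Claims}
\label{sec:number}

Only finitely many terms of \eqref{e:H} matter, by Lemma \ref{l:H}. We now give conditions under which $d$ terms suffice. Part (c) below carries the few-big-jumps principle of \citet{GPT} from logarithmic asymptotics of sums to exact asymptotics of ruin probabilities.

\begin{theorem}\label{t:d}
Let Assumptions \ref{a:L} and \ref{a:F} hold, and let $0<\delta\le\delta_0$. Then
\begin{equation}\label{e:d}
\psi(u)\sim H_1(u)+\cdots+H_d(u),\qquad P(1\le\nu_u\le d\mid\text{ruin})\to1
\end{equation}
in each of the following situations.
\begin{enumerate}
\item[(a)] $Q$ is slowly varying, and $u\to\infty$ outside a suitable set of logarithmic density zero.
\item[(b)] $\BX\in\scrK(0)$ or $H(u/2)=O(H(u))$, and $u\to\infty$.
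\item[(c)] $Q$ is regularly varying with index $\tau\in(0,1)$, the limit
$$
\Lambda(\bx)=\lim_{u\to\infty}\frac{-\log P(\BX\ge u\bx)}{Q(u)}\in[0,\infty]
$$
exists for every $\bx\ge\mathbf0$, and $u\to\infty$ outside $\calE_\delta$. If $\BX\in\scrK$, no exceptional set is needed.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t:main} and Lemma \ref{l:H}(c), we need to show that $H_k(u)=o(H(u))$ for $d<k\le N$.

Among $k$ nonnegative vectors one can choose $d$ that include a maximizer of each coordinate. The sum of all $k$ vectors is at most $k$ times the sum of the chosen ones. By the homogeneity of $\varphi$,
$$
q_k(u,t)\le\binom kd\,\bar G(\delta(u+t))^{k-d}\,q_d(u/k,t/k).
$$
Integration gives
\begin{equation}\label{e:drop}
H_k(u)=O\bigl(w(u)H(u/N)\bigr).
\end{equation}
Let $a=\rho\delta^\beta/(2C_0)$. By Lemma \ref{l:H}(b), the right hand side of \eqref{e:drop} is $o(H(u))$ provided that $g(u)-g(u/N)\le aQ(u)$. This holds outside $\calE(a,N)$, which proves (a) by Lemma \ref{l:max}(b). It holds for all large $u$ if $H(u/2)=O(H(u))$. If $\BX\in\scrK(0)$, then \eqref{e:gscale} gives $g(u)-g(u/N)\le(1-N^{-\gamma_1})C_1Q(u)$ for large $u$, with $\gamma_1$ as small as we wish. This proves (b).

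(c) The regular variation of $Q$ implies that $\Lambda(\lambda\bx)=\lambda^\tau\Lambda(\bx)$ and $\Lambda(\bx)\ge|\bx|^\tau$. Let
$$
J=\inf\Bigl\{\sum_{j=1}^l\Lambda(\bx_j):\ l\ge1,\ \bx_j\ge\mathbf0,\ \varphi(\bx_1+\cdots+\bx_l)\ge1\Bigr\}.
$$
The coordinate vectors and \eqref{e:comp} show that $J<\infty$. Take any admissible $\bx_1,\ldots,\bx_l$ and $\vep>0$. If $\BX^{(j)}\ge(1+\vep)u\bx_j$ for $j\le l$, and $Y_1+\cdots+Y_l$ is below a fixed constant, then ruin occurs for large $u$. Hence
\begin{equation}\label{e:Jlow}
\psi(u)\ge e^{-(J+o(1))Q(u)} .
\end{equation}

Fix $d<k\le N$. On the event in $q_k(u,t)$ we have $t<\min_j|\BX^{(j)}|/\delta$, and so
$$
H_k(u)\le\delta^{-k}E\Bigl[\min_j|\BX^{(j)}|^k;\ \varphi\Bigl(\sum_{j=1}^k\BX^{(j)}\Bigr)>u,\ \min_j|\BX^{(j)}|>\delta u\Bigr].
$$
Choose $M$ with $M^\tau/2>J+1$. All moments of $|\BX|$ are finite. By the Cauchy--Schwarz inequality, the event that some $|\BX^{(j)}|$ exceeds $Mu$ contributes $O(e^{-Q(Mu)/2})=o(\psi(u))$.

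On the complementary event, round each $\BX^{(j)}/u$ down to the lattice $\vep\mathbb Z^d$, where $\vep<\min(\delta/2,1/N)$. The contribution is at most $(Mu/\delta)^k$ times a sum of products $\prod_jP(\BX\ge u\bx_j)$. The sum runs over a finite set of $k$-tuples that does not depend on $u$, and each tuple satisfies
$$
\varphi(\bx_1+\cdots+\bx_k)\ge1-N\vep,\qquad\min_j|\bx_j|\ge\delta/2 .
$$
We claim that every such tuple has
\begin{equation}\label{e:gap}
\sum_j\Lambda(\bx_j)\ge(1-N\vep)^\tau J+(1-2^{\tau-1})(\delta/2)^\tau .
\end{equation}
We may assume that the left hand side is finite. Since $k>d$, there are numbers $r_j$ with $\sum_jr_j\bx_j=\mathbf0$ and $\max_j|r_j|=1$. The tuples $((1+r_j)\bx_j)$ and $((1-r_j)\bx_j)$ are nonnegative and have the same sum as $(\bx_j)$. Therefore
$$
(1-N\vep)^\tau J\le\sum_j\frac{(1+r_j)^\tau+(1-r_j)^\tau}2\,\Lambda(\bx_j).
$$
All the coefficients are at most 1 by concavity, and one of them equals $2^{\tau-1}$. This proves \eqref{e:gap}.

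For small $\vep$ the right hand side of \eqref{e:gap} exceeds $J$. Since $\log u=o(Q(u))$, \eqref{e:Jlow} shows that $H_k(u)=o(\psi(u))$. Theorem \ref{t:main} completes the proof.
\end{proof}

\begin{remark}
By Examples \ref{ex:K} and \ref{ex:copula}, \eqref{e:d} holds with no exceptional set, for every ruin cone, when the claims are nonsingular multivariate lognormal. The same is true for a nonsingular Gaussian copula with Weibull marginals of a common shape $\tau<1$, where the limit $\Lambda$ exists by Gaussian large deviations.

The bound $d$ cannot be lowered. If each claim affects only one line and $L=(-\infty,0)^d$, then $H_k=0$ for $k<d$, and \eqref{e:d} reads
$$
\psi(u)\sim d\int_0^\infty t^{d-1}\prod_{i=1}^dP(X_i>u+c_it)\,dt .
$$
\end{remark}

Our last topic is claims with power tails. For a nonempty $B\subset\{1,\ldots,d\}$ let $\bar F_B(x)=P(X_i>x\text{ for all }i\in B)$. Let $\Pi$ be the collection of all families $\pi$ of disjoint nonempty sets of lines whose union $C$ satisfies $\varphi(\one_C)>0$. Such a family describes a way to cause ruin, with one claim for each of its members.

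\begin{proposition}\label{p:power}
Let Assumption \ref{a:L} hold. Suppose that each $X_i$ is unbounded, that $E|\BX|^{1+\eta}<\infty$ for some $\eta>0$, and that $\bar F_B(x/2)=O(\bar F_B(x))$ for every $B$; joint tails that eventually vanish are allowed. Then, for all small $\delta$, \eqref{e:d} holds with no exceptional set, and $\psi(u)$ is of the same order as
$$
\Phi(u)=\sum_{\pi\in\Pi}\int_0^\infty t^{\#\pi-1}\prod_{B\in\pi}\bar F_B(u+t)\,dt .
$$
In particular, if each $\bar F_B$ is regularly varying with index $-\alpha_B$, then
$$
\lim_{u\to\infty}\frac{-\log\psi(u)}{\log u}=\min_{\pi\in\Pi}\sum_{B\in\pi}(\alpha_B-1).
$$
\end{proposition}

\begin{proof}
The function $Q$ and the marginal hazard functions are all of order $\log x$, so Assumption \ref{a:F} holds. Clearly $\Phi(u/2)=O(\Phi(u))$. By Theorem \ref{t:d}(b) it is enough to show that $H$ and $\Phi$ are of the same order.

Let $\pi=\{B_1,\ldots,B_l\}\in\Pi$ have union $C$, and let $M=(1+|\bc|)/\varphi(\one_C)$. If $X_i^{(j)}>M(u+t)$ for all $j\le l$ and $i\in B_j$, then the event in $q_l(u,t)$ occurs. Hence $\Phi=O(H)$.

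Conversely, suppose that the event in $q_k(u,t)$ occurs, with $k\le N$. Then $\varphi(\sum_j\BX^{(j)})>c_*(u+t)$. By Lemma \ref{l:phi}(b), the set $C$ of lines in which this sum exceeds $c_*(u+t)$ has $\varphi(\one_C)>0$. Assign each $i\in C$ to a claim whose $i$th coordinate exceeds $c_*(u+t)/k$. This produces a family $\pi\in\Pi$, and so
$$
t^{k-1}q_k(u,t)\le k^d\sum_{\pi\in\Pi,\ \#\pi\le k}w(u)^{k-\#\pi}\,t^{\#\pi-1}\prod_{B\in\pi}\bar F_B\bigl(c_*(u+t)/k\bigr).
$$
Thus $H_k=O(\Phi)$, and Lemma \ref{l:H}(c) gives $H=O(\Phi)$. Under regular variation, the Potter bounds show that the term of $\Phi$ indexed by $\pi$ is of order $\prod_{B\in\pi}u\bar F_B(u)$.
\end{proof}

For the simultaneous ruin of two lines the parameter $\delta$ disappears from the answer.

\begin{corollary}\label{c:two}
Let $L=(-\infty,0)^2$. Suppose that $X_1$ and $X_2$ have regularly varying tails with exponents $\alpha_1,\alpha_2>1$, and that $\bar F_{\{1,2\}}(x/2)=O(\bar F_{\{1,2\}}(x))$. Then, as $u\to\infty$,
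\begin{align*}
\psi(u)\sim{}&\int_0^\infty P(X_1>u+c_1t,\ X_2>u+c_2t)\,dt\\
&+2\int_0^\infty t\,P(X_1>u+c_1t)\,P(X_2>u+c_2t)\,dt .
\end{align*}
\end{corollary}

\begin{proof}
The first term is $H_1(u)$; call the second $\Phi_2(u)$. By Proposition \ref{p:power} and its proof, $\psi\sim H\sim H_1+H_2$, and $H(\vep u)=O(H(u))$ for each $\vep>0$. Write $\by=u\one+t\bc$.

The event in $q_2(u,t)$ contains $\{X_1^{(1)}>y_1,\,X_2^{(2)}>y_2\}$, as well as the same event with the two claims exchanged. The intersection of these two events has probability $P(\BX>\by)^2$. Hence $H_2(u)\ge\Phi_2(u)-w(u)H_1(u)$.

For the upper bound fix $\vep\in(0,1/2)$, and suppose that $\BX^{(1)}+\BX^{(2)}>\by$. One possibility is that one of the claims exceeds $\vep\by$ in both coordinates. Otherwise each claim is at most $\vep y_i$ in some coordinate $i$, and these two coordinates must differ. One claim then exceeds $(1-\vep)y_1$ in the first line, and the other exceeds $(1-\vep)y_2$ in the second. By regular variation,
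$$
H_2(u)\le2\vep^{-1}w(u)H_1(\vep u)+\bigl((1-\vep)^{-\alpha_1-\alpha_2}+o(1)\bigr)\Phi_2(u).
$$
The first term is $o(H(u))$, and we let $\vep\to0$.
\end{proof}

\begin{remark}
Suppose that the joint tail in Corollary \ref{c:two} is regularly varying with exponent $\alpha_{12}$. Ruin is then caused by one claim if $\alpha_{12}<\alpha_1+\alpha_2-1$, and by two claims if $\alpha_{12}>\alpha_1+\alpha_2-1$. Over a fixed horizon, with tail equivalent marginals, the transition is at $\alpha_1+\alpha_2$ instead; see \citet{DF26}. For a Gaussian copula with correlation $r$ and a common Pareto marginal of exponent $\alpha$, one has $\alpha_{12}=2\alpha/(1+r)$ by \citet{LT}. Eventual simultaneous ruin is therefore due to a single claim if $r>1/(2\alpha-1)$, and to two separate claims if $r<1/(2\alpha-1)$.
\end{remark}

\end{document}
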